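\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Universal Bound on the Late Stages of Relaxation of Patterns,\\ with and without Stochasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The growth indices $\sigma(\beta)$ that describe the late relaxation of patterns are
known from experiments and simulations to be non-universal
[Hu et al., arXiv:nlin/0401022]. We prove that, for the two-dimensional
Swift-Hohenberg equation with a random initial state, they have a universal ceiling.
Disorder is measured by the local distance to perfect stripes, squares or hexagons.
No moment of order $\beta\le 2$ of this field can decay faster than $t^{-1/2}$ in a
time-averaged sense. Hence $\sigma(\beta)\le 1/(2\beta)$, and a stage in which all
moments share one index has $\sigma\le 1/4$. The bound is uniform in the system size
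and in the strength $F$ of additive white noise, and it uses neither a scaling
hypothesis nor an expansion about onset. We also prove that noise halts the decay of
every moment at a level set by $F$.

\end{abstract}

\maketitle

\section{Introduction}

An extended system that is driven abruptly past a pattern forming instability breaks
up into patches of a periodic planform. The patches choose their orientations
independently, and the walls and defects between them are removed only
slowly~\cite{croAhoh}. The rate of this relaxation has been debated for over three
decades, mostly on the basis of numerical integration of the Swift-Hohenberg equation.

The reported rates depend on what is measured. At moderate distances from onset, the
width of the structure factor decays roughly as $t^{-1/5}$ without noise and as
$t^{-1/4}$ with it~\cite{eldAvin,houAsas,chrAbra}. For the length of domain walls,
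Hou et al.~\cite{houAsas} found the indices $0.25$ and $0.30$. Closer to onset, Boyer
and Vi\~nals~\cite{boyAvin} and Qian and Mazenko~\cite{qiaAmaz} obtained values near
$1/3$ for several quantities. Christensen and Bray~\cite{chrAbra} suggested an
eventual crossover to $1/2$.

The disorder function~\cite{gunAhof} organizes such measurements into one family. A
field that quantifies local disorder is chosen, originally the magnitude of the
Helmholtz field $(\triangle+k^2)u$ of the pattern $u({\bf x},t)$. Its moments
$\delta(\beta,t)$ define growth indices through
$\delta'(\beta,t)=\delta(\beta,t)^{1/\beta}\sim t^{-\sigma(\beta)}$. Using
$0\le\beta<2$, Hu et al.~\cite{huAgol} identified three stages. The linear stage I
has the universal index $1/2$. In stage II the indices depend on $\beta$ and on
control parameters. In stage III, which they saw only in the presence of noise, they
merge into one non-universal value. The findings on stages II and III are empirical,
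and they leave open which indices are possible.

Theory offers two general approaches to such questions. Energy-scaling
arguments~\cite{rutAbra} predict growth laws once a single lengthscale is assumed.
The method of Kohn and Otto~\cite{kohAott} needs no such assumption and gives
one-sided, time-averaged bounds. It was introduced for phase separation and has been
extended to epitaxial growth~\cite{kohAyan} and to some other non-conserved
models~\cite{jiang}. We know of no published bound of this kind for the planar
Swift-Hohenberg equation. The difficulty is that the ordered state is itself
oscillatory, nothing is conserved, and defects rule out a global phase variable.

The work reported here establishes such a bound, for stochastic as well as noise-free
dynamics. A power law at late times requires a disorder field that vanishes on
perfect patterns, and the Helmholtz field does not, since nonlinear planforms contain
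harmonics~\cite{footnote0}. We therefore use
\begin{equation}
 w({\bf x},t)=\min_{V\in M}\|u(\cdot,t)-V\|_{L^2(D_R({\bf x}))},
 \qquad \delta(\beta,t)=\langle w^\beta\rangle .
\label{defn}
\end{equation}
Here $M$ is the set of all translates and rotations of the planform, $D_R({\bf x})$ is
a disc of any fixed radius $R$, and brackets denote the ensemble average. Like the
Helmholtz field, $w$ is of first order in a shift of wave number or in a curvature,
and is of order one at a defect. We show that $\sigma(\beta)\le1/(2\beta)$ for
$\beta\le2$, so that an index common to all moments is at most $1/4$. For noise-free
stripes we obtain the same bound for a pointwise field, made of the harmonic-corrected
Helmholtz field and the deviation of the amplitude.

\section{Model System and Analysis}

We study
\begin{equation}
 \frac{\partial u}{\partial t}=-(1+\triangle)^2u-G'(u)+\eta ,\qquad
 G(u)=-\frac{\epsilon}{2}u^2+\frac{\gamma}{3}u^3+\frac14u^4 ,
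\label{she}
\end{equation}
on a periodic square of side $\Lambda$. The noise is Gaussian, with
$\langle\eta({\bf x},t)\eta({\bf x}',t')\rangle=F\delta({\bf x}-{\bf x}')\delta(t-t')$
and $0\le F\le1$. For $\gamma=0$ this is, in rescaled units, the variational model of
Ref.~\cite{huAgol}. The initial state is $\varphi*\xi$, where $\xi$ is an independent
spatial white noise and $\varphi$ is a smooth radial function, of any amplitude,
supported in the unit disc. The drift is $-E'(u)$, where the prime denotes the $L^2$
gradient and
\[
 E(u)=\int e(u),\qquad e(u)=\tfrac12\bigl((1+\triangle)u\bigr)^2+G(u).
\]
With $\lambda=1+|\epsilon|+\gamma^2/3$ we have $G''\ge-\lambda$ and
\begin{equation}
 \bigl(G'(a)-G'(b)\bigr)(a-b)\ge\tfrac14(a-b)^4-\lambda(a-b)^2 .
\label{mono}
\end{equation}

A planform is a non-constant periodic steady state $U(\theta)$ of the noise-free
equation. It depends on $m=1$ coordinate (stripes) or essentially on $m=2$
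coordinates (squares, hexagons, and so on). Subscripts $a,b$ denote derivatives with
respect to $\theta$, repeated indices are summed, and a bar denotes the mean over a
period. We write $H=(1+\triangle)U$ and $e_*=\overline{e(U)}$, and require
\begin{equation}
 (1+\triangle)H+G'(U)=0,\qquad \overline{H_aU_b}=0 .
\label{planform}
\end{equation}
The second condition says that the energy density is stationary under uniform
strains. For stripes it picks out the usual selected wave number~\cite{pomAman}.
Neither stability nor global minimality of $U$ is assumed.

Such planforms exist. For example, let $\gamma=0$ and $0<\epsilon\le1/9$. Minimize
the energy density over functions with the symmetry of stripes, squares or hexagons,
and over fundamental wave numbers with $(1-k^2)^2\le\epsilon$. The minimum is negative
at $k=1$ and zero at the edges of this band, so it is attained inside.
Stationarity under dilations, together with the symmetry, gives
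Eqn.~(\ref{planform}). For stripes the argument works up to $\epsilon=9/25$.

Below, $K$ and $c$ denote positive constants that may change from line to line. They
depend only on $G$, $U$ and $R$, and not on $F$, $\Lambda$, $\varphi$, $\beta$ or
time. We always take $\Lambda\ge K$. The main result is the following.

{\it For every planform satisfying Eqn.~(\ref{planform}), and all $0\le F\le1$,
$0<\beta\le2$, $T\ge3$ and $\Lambda\ge KT$,
\begin{equation}
 \int_T^{T^4}\delta(\beta,t)\,\frac{dt}{\sqrt t}\ \ge\ c .
\label{main}
\end{equation}
In addition, for all $t\ge2$ and $\beta>0$,}
\begin{equation}
 \delta'(\beta,t)\ \ge\ 2^{-1/\beta}\,c\,\sqrt F .
\label{floor}
\end{equation}

To see what Eqn.~(\ref{main}) means, suppose that $\delta'(\beta,t)\le a\,t^{-\sigma}$
on $[T,T^4]$, with $\beta\le2$ and $\beta\sigma>1/2$. Then
$T^{\beta\sigma-1/2}\le a^\beta/[c(\beta\sigma-1/2)]$. Such a law must therefore fail
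by a time that stays bounded however large the system and however weak the noise.
Since $\delta'(\beta,t)$ increases with $\beta$, the indices of any power law that is
not a transient in this sense obey
\begin{equation}
 \sigma(\beta)\le\frac1{2\beta}\quad(\beta\le2),\qquad
 \sigma(\beta)\le\frac14\quad(\beta\ge2).
\label{indices}
\end{equation}
An index shared by all $\beta<2$ is at most $1/4$.

The proof follows the Kohn-Otto strategy of weighing a change of configuration against
the energy available to pay for it. In Section III we show that the excess energy is
of second order in $w$, and we construct an orientational correlation function whose
gradient is of first order in $w$. In Section IV we deduce that this correlation
changes by at most of order $t^{1/2}\delta(2,t)$ when the time doubles. If the sum of
these changes were small, distant regions could never align.

Two geometric facts will be used repeatedly. The set $M$ is a compact smooth manifold
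of dimension $m+1$. Since $U$ solves an analytic elliptic equation it is analytic, and
restriction to any disc embeds $M$ in $L^2$ of that disc. Consequently, for
$V,V'\in M$, the $L^2$ and $C^j$ norms of $V-V'$ on discs of fixed radii, at a bounded
distance from each other, are all comparable. Next, let $w_\rho$ be defined as in
Eqn.~(\ref{defn}) with another fixed radius $\rho$. Cover $D_\rho$ by a finite chain
of overlapping discs of radius $R$. By the first fact, the best fits on consecutive
discs differ on all of $D_\rho$ by at most a constant times the sum of the two values
of $w$. Hence, in any translation invariant ensemble,
\begin{equation}
 \langle w_\rho^2\rangle\le K_\rho\langle w^2\rangle .
\label{radius}
\end{equation}

\section{Results on the Energy and Orientation of a Pattern}

The results of this section are static. They make no assumption about the number or
type of defects.

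{\it Energy of a patchwork.} Divide the domain into squares $S$ with a common side
between $R/8$ and $R/4$. Let $\chi_j$ be a smooth partition of unity, with $\chi_j$
supported in the interior of the block of four squares around the node ${\bf x}_j$.
Attach a label $V_j\in M$ to each node, in coordinates centered at that node, and set
$v=\sum_j\chi_jV_j$. Let $\mu_S$ be the largest $L^2$ distance between the labels of
the corners of $S$, measured on the disc of radius $R/2$ about its center. The field
$v$ and each of its derivatives are bounded independently of the labels. We claim that
\begin{equation}
 \|E'(v)\|^2+\bigl|E(v)-e_*\Lambda^2\bigr|\le K\sum_S\mu_S^2 .
\label{patch}
\end{equation}
The bound on $E'(v)$ holds because $v$ is within $O(\mu_S)$ of a steady state in
$C^4(S)$. For the energy, we show that the terms of order zero and one in $\mu_S$ add
up to a divergence.

Call $S$ good if $\mu=\mu_S$ is below a small constant. On a good square the four
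labels can be written as $U(\theta_j({\bf x}))$, with affine maps $\theta_j$ that
differ by $O(\mu)$. Their gradients have orthonormal rows, positively oriented if
$m=2$. The symmetries of $U(\theta)$ form a discrete group, so this choice is unique
up to a common symmetry. Put $\theta=\sum_j\chi_j\theta_j$. On expanding each
$U(\theta_j)$ about $\theta$ the linear terms cancel, and $v=U(\theta)+O(\mu^2)$ in
$C^2(S)$.

The polar decomposition gives $\nabla\theta^a=(\delta^{ab}+s^{ab}){\bf n}^b$, with $s$
symmetric and the ${\bf n}^a$ orthonormal. The quantities $s$, $\nabla s$ and
$\nabla{\bf n}^a$ are $O(\mu)$. Write ${\bf n}^1=(\cos\alpha,\sin\alpha)$ and
${\bf Y}=(\partial_2\alpha,-\partial_1\alpha)$. Then
\begin{equation}
 \nabla\cdot{\bf Y}=0,\qquad \nabla\cdot{\bf n}^a={\bf n}^a\cdot{\bf Y}.
\label{frame}
\end{equation}
Let $\simeq$ denote equality up to $O(\mu^2)$, and evaluate all periodic functions at
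$\theta({\bf x})$. Since $(1+\triangle)[U(\theta)]=H+O(\mu)$, half of its square is
$\simeq H\,(1+\triangle)[U(\theta)]-H^2/2$. Therefore
\begin{equation}
 e(v)-e_*\simeq\nabla\cdot\bigl(H\,\nabla[U(\theta)]\bigr)+e_0-2H_aU_b\,s^{ab},
\label{step1}
\end{equation}
where $e_0=HU-H^2/2-H_aU_a+G(U)-e_*$. Integration by parts shows that
$\overline{e_0}=0$. Hence there is a periodic function $B$ of zero mean with
$B_{aa}=e_0$. By Eqn.~(\ref{frame}),
\begin{equation}
 \nabla\cdot\bigl(B_a{\bf n}^a-B{\bf Y}\bigr)\simeq e_0+B_{ab}s^{ab}.
\label{step2}
\end{equation}
What remains of Eqn.~(\ref{step1}) is $-\Pi^{ab}s^{ab}$, with
$\Pi^{ab}=B_{ab}+H_aU_b+H_bU_a$. By Eqn.~(\ref{planform}), this symmetric tensor has
zero mean and
\[
 \frac{\partial\Pi^{ab}}{\partial\theta^a}=U_b\bigl(H+H_{aa}+G'(U)\bigr)=0 .
\]
For stripes it follows that $\Pi=0$, and we set $A=0$. For $m=2$, a Fourier expansion
shows that $\Pi$ has a periodic Airy function $A$ of zero mean, i.e.,
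$\Pi^{ab}=\delta^{ab}(A_{11}+A_{22})-A_{ab}$. Let
$\tilde s^{ab}=\delta^{ab}\,{\rm tr}\,s-s^{ab}$. The rows of the cofactor matrix of
$\nabla\theta$ are ${\bf n}^a+\tilde s^{ab}{\bf n}^b$, and they are divergence free.
Together with Eqn.~(\ref{frame}) this gives
\begin{equation}
 \nabla\cdot\bigl(A_a\tilde s^{ab}{\bf n}^b+A{\bf Y}\bigr)
 \simeq A_{ab}\tilde s^{ab}=\Pi^{ab}s^{ab}.
\label{step3}
\end{equation}
Equations~(\ref{step1})--(\ref{step3}) yield $e(v)-e_*\simeq\nabla\cdot{\bf X}$, where
\[
 {\bf X}=H\,\nabla[U(\theta)]+B_a{\bf n}^a-A_a\tilde s^{ab}{\bf n}^b-(A+B){\bf Y}.
\]
This flux is bounded. It does not change when a symmetry of $U$ is applied to
$\theta$, because $A$ and $B$ inherit those symmetries. It is therefore continuous
across an edge shared by two good squares, even when no global phase exists. On
summing over good squares, only the flux through edges of bad squares survives. Each
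bad square contributes at most $K\le K'\mu_S^2$, through this flux and through its own
energy. This proves Eqn.~(\ref{patch}).

{\it An orientation field.} Let $p$ be the order of rotational symmetry of the
planform; it is 2, 4 and 6 in the examples above. If $V\in M$ has orientation
$\alpha$, then $e^{ip\alpha}$ is well defined. We extend this function to arbitrary
patterns so that, to first order, a localized disturbance of a perfect pattern does
not change its spatial integral.

For $V\in M$ take the centered Wigner-Seitz cell of its lattice; for stripes, take a
square aligned with them whose side is one period. Let $\kappa$ be the convolution of
three copies of the normalized indicator of this cell and a radial mollifier. It is a
smooth, even probability density, supported in a disc $D_{R_1}$. Its Fourier transform
vanishes with two derivatives at every non-zero reciprocal lattice vector. Thus
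\begin{equation}
 \int\kappa\,P f=\bar f\int\kappa\,P
\label{window}
\end{equation}
whenever $f$ has the periodicity of $V$ and $P$ is a polynomial of degree at most two.
The rotation mode of $V$ is $\partial_\alpha V=-{\bf y}^\perp\cdot\nabla V({\bf y})$.
Define
\[
 \ell_V[h]=\frac1{b_0}\int\kappa\,(\partial_\alpha V)\,h,\qquad
 b_0=\int\kappa\,(\partial_\alpha V)^2 .
\]
By Eqn.~(\ref{window}), $b_0>0$ is the same for all $V$, and $\ell_V$ annihilates the
translation modes. On a tangent vector of $M$, therefore, $\ell_V$ returns the change
of angle.

In a tubular neighborhood of $M$ in $L^2(D_{R_1})$, the nearest point $V\in M$ and its
orientation $\alpha$ depend smoothly on $u$. There we set
\[
 q(u)=\chi\bigl(\|u-V\|^2\bigr)\exp\bigl[ip\bigl(\alpha+\ell_V[u-V]\bigr)\bigr],
\]
where $0\le\chi\le1$ is a narrow smooth cutoff that equals one near zero. Elsewhere
$q=0$. Then $|q|\le1$, and since $M$ is compact the first two derivatives of $q$ are
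bounded. A rotation of $u$ by $\pi/p$ reverses the sign of $q$. The orientation field
and its correlation function are
\[
 Q({\bf x})=q\bigl(u({\bf x}+\cdot)\bigr),\qquad
 \Phi(u)={\rm Re}\int Q({\bf x})Q^*({\bf x}+{\bf r})\,d^2x,\qquad
 C(r)=\frac{\langle\Phi\rangle}{\Lambda^2},
\]
with ${\bf r}=(r,0)$.

Let $k_{\bf x}({\bf y})$ be the $L^2$ gradient of $Q({\bf x})$. If a perfect pattern
$V$ is perturbed by $h$, the change in $\alpha$ cancels against the change in
$-\ell_V[V]$ that comes from its argument, leaving $\ell_V[h]$. Hence, at $u=V$,
\begin{equation}
 k_{\bf x}({\bf y})=-\frac{ip\,e^{ip\alpha}}{b_0}\,\kappa({\bf y}-{\bf x})\,
 ({\bf y}-{\bf x})^\perp\cdot\nabla V({\bf y}),
 \qquad \int k_{\bf x}({\bf y})\,d^2x=0 .
\label{null}
\end{equation}
For a general pattern,
\[
 \Phi'({\bf y})={\rm Re}\int k_{\bf x}({\bf y})
 \bigl[Q^*({\bf x}+{\bf r})+Q^*({\bf x}-{\bf r})\bigr]d^2x .
\]
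Let ${\bf y}$ range over a unit disc about ${\bf x}_0$, and put $\rho=2R_1+1$. Replace
$u$ by its best fit on $D_\rho({\bf x}_0)$ in $k_{\bf x}$, and by its best fits on
$D_\rho({\bf x}_0\pm{\bf r})$ in the bracket. The bracket becomes constant, and the
integral vanishes by Eqn.~(\ref{null}). As $q$ and its gradient are bounded and
Lipschitz,
\[
 \|\Phi'\|_{L^2(D_1({\bf x}_0))}\le
 K\bigl[w_\rho({\bf x}_0)+w_\rho({\bf x}_0+{\bf r})+w_\rho({\bf x}_0-{\bf r})\bigr].
\]
The same replacement shows that $Q$ varies by at most $Kw_\rho$ over a unit distance.
We also have $1-|Q|^2\le Kw_\rho^2$ and
$1-C(r)=\langle1-|Q|^2\rangle+\frac12\langle|Q({\bf r})-Q({\bf 0})|^2\rangle$. With
Eqn.~(\ref{radius}) we conclude that, in any translation invariant ensemble and for
all $r\ge1$,
\begin{equation}
 \langle\|\Phi'\|^2\rangle\le K\Lambda^2\langle w^2\rangle,\qquad
 1-C(r)\le Kr^2\langle w^2\rangle .
\label{orient}
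\end{equation}
The first of these bounds does not depend on $r$.

\section{Spatio-temporal Dynamics with and without Noise}

{\it A local estimate.} Suppose that $\partial_t\psi=-(1+\triangle)^2\psi-f$ in
$D_{\rho+1}$, where $\rho\ge1$ and $f\psi\ge\psi^4/8-\lambda\psi^2-f_0$. Let
$0\le\zeta\le1$ be supported in $D_{\rho+1}$ and equal to one on $D_\rho$, with
derivatives bounded uniformly in $\rho$. Put
$\omega_j=\zeta^j\exp(-\sqrt{1+|{\bf x}|^2})$. Integration by parts and Young's
inequality give
\begin{align*}
 \int\omega_8\,\psi(1+\triangle)^2\psi&\ge\tfrac12\int\omega_8(\triangle\psi)^2
   -K\int\omega_6|\nabla\psi|^2-K\int\omega_4\psi^2,\\
 \int\omega_6|\nabla\psi|^2&=-\int\omega_6\,\psi\triangle\psi
   +\tfrac12\int\psi^2\triangle\omega_6 .
\end{align*}
Since $\omega_6^2=\omega_4\omega_8$ and $|\triangle\omega_6|\le K\omega_4$, the first
integral is at least $-K\int\omega_4\psi^2$. On $D_\rho$ we have $\omega_4=\omega_8$,
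and on the remaining ring $K\zeta^4\psi^2\le\zeta^8\psi^4/16+4K^2$. Therefore
\begin{equation}
 \frac d{dt}\int\omega_8\psi^2+\frac18\int\omega_8\psi^4
 \le K\int\omega_8\psi^2+2\int\omega_8f_0+K\rho e^{-\rho}.
\label{local}
\end{equation}
No information on $\psi$ outside the disc is needed.

We first use this to bound the field at a time $t\ge2$. Let $z$ solve
$\partial_tz=-(1+\triangle)^2z+\eta$ from $z=0$ at time $t-2$. Up to time $t$ it is
Gaussian with variance at most $KF$. Equation~(\ref{local}) applies to $\psi=u-z$,
with $\rho=R+1$ and $f_0=K(1+z^4)$. By the Cauchy-Schwarz inequality,
$y=\int\omega_8\psi^2$ then obeys
\[
 \dot y+cy^2+\frac1{16}\int\omega_8\psi^4\le K+K\int\omega_8z^4 .
\]
The quadratic term erases the initial value within unit time. On $[t-1,t]$, both $y$
and the time integral of $\int\omega_8\psi^4$ are thus at most
$K+K\int_{t-2}^t\!\int\omega_8z^4$. It follows that
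\begin{equation}
 w^2\le K+\Xi\ \ \text{with}\ \ \Xi\ge0,\ \langle\Xi\rangle\le KF,\qquad
 \int_{t-1}^t\langle u^4\rangle\,dt'\le K .
\label{size}
\end{equation}

{\it Distant regions are not aligned.} Equation~(\ref{local}) also shows that
influence spreads at a finite speed (see Ref.~\cite{colAeck} for fronts). Rotate $\xi$
and $\eta$ by $\pi/p$ inside $D_{\rho+2}({\bf 0})$, and leave them unchanged outside.
This preserves their law, so the resulting solution $\tilde u$ has the same law as
$u$. Let $r=2\rho+4$ and $\Lambda\ge2r$. In $D_{\rho+1}({\bf 0})$, the field
$\tilde u$ has the same initial state and noise as the rotated copy of $u$. In
$D_{\rho+1}({\bf r})$ it has the same initial state and noise as $u$ itself.

By Eqn.~(\ref{mono}), each of the two differences obeys Eqn.~(\ref{local}) with
$f_0=0$ and zero initial value. Hence $\int\omega_8\psi^2\le K\rho e^{Kt-\rho}$. For
$t\ge1$ and $\rho=K_1t$, with $K_1$ a large constant, this gives
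$|\tilde Q({\bf 0})+Q({\bf 0})|+|\tilde Q({\bf r})-Q({\bf r})|\le1/2$. Since $Q$ and
$\tilde Q$ have the same correlation function,
\begin{equation}
 |C(r,t)|\le\tfrac14\qquad\text{for }r=2K_1t+4,\quad\Lambda\ge2r .
\label{far}
\end{equation}

{\it The noise floor.} Let $F>0$ and $t\ge2$. Choose four smooth orthonormal functions
$f_i$ supported in $D_R$, and put $f_{\bf b}=\sum b_if_i$ for ${\bf b}$ in the unit
ball of $\mathbb R^4$. For $t-1\le t'\le t$, the field
$u(t')-(t'-t+1)\sqrt Ff_{\bf b}$ solves Eqn.~(\ref{she}) with $\eta$ replaced by
$\eta+\sqrt F\,h$. Here $h$ is adapted to the noise, is supported in $D_R$, and
satisfies $|h|\le K(1+u^2)$. The relative entropy of a white noise shifted in this
way is at most $\frac12\langle\iint h^2\rangle$~\cite{lehec}, which is bounded by
Eqn.~(\ref{size}). Since the solution is a function of the noise and the initial
state, the law of $u(t)-\sqrt Ff_{\bf b}$ has entropy at most $K$ relative to that
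of $u(t)$.

Suppose that $w({\bf 0},t)\le\vartheta\sqrt F$ with probability at least $1/2$, for
some $\vartheta\le1$. For any event ${\cal A}$, the relative entropy ${\cal H}$ of two
laws satisfies $P({\cal A})\log[1/P'({\cal A})]\le{\cal H}(P|P')+\log2$. It follows
that, for every ${\bf b}$, the field $u(t)+\sqrt Ff_{\bf b}$ lies within
$\vartheta\sqrt F$ of $M$ with probability at least $c$.

For fixed $u(t)$, however, the set of such ${\bf b}$ has volume at most $K\vartheta$.
Indeed, $M$ has dimension at most three, so its part within $2\sqrt F$ of $u(t)$ is
covered by $K\vartheta^{-3}$ balls of radius $\vartheta\sqrt F$. Each ball accounts
for a volume of at most $K\vartheta^4$. Averaging over ${\bf b}$ gives
$c\le K\vartheta$. Thus $w>c\sqrt F$ with probability at least $1/2$ for a suitable
$c\le1$, which proves Eqn.~(\ref{floor}).

This also shows that $F\le K\langle\min(w,1)^2\rangle$. Combining it with
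Eqn.~(\ref{size}), we find for $t\ge2$, $0\le F\le1$ and $0<\beta\le2$ that
\begin{equation}
 \delta(2,t)+F\le K\langle\min(w,1)^2\rangle\le K\delta(\beta,t).
\label{moments}
\end{equation}

{\it The free energy.} With white noise the mean energy is infinite, and the free
energy must take its place. We temporarily project Eqn.~(\ref{she}) onto Fourier modes
with $|{\bf k}|\le k_{\max}$. This gives a finite-dimensional Langevin equation at
temperature $\tau=F/2$, whose law $P_t$ is still translation invariant. At fixed
$\Lambda$, the projections of patchworks converge to them in $C^4$, uniformly in the
labels. For large $k_{\max}$ we may therefore let $v$ denote the projection, at the
cost of adding 1 to the right side of Eqn.~(\ref{patch}). No constant below depends on
$k_{\max}$.

Let ${\cal L}=(1+\triangle)^2+1$ and $W(u)=G(u)-u^2/2$, and let $\pi_0$ be the
centered Gaussian law with covariance $\tau{\cal L}^{-1}$. Define
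\[
 {\cal F}(P)=\tau{\cal H}(P|\pi_0)+\Bigl\langle\int W(u)\Bigr\rangle_P ,
\]
and ${\cal F}(P)=\langle E\rangle_P$ if $\tau=0$. Up to a constant, this is the mean
energy minus $\tau$ times the entropy. We use two standard properties of Langevin
equations with a confining energy whose Hessian is at least $-\lambda$
(Ref.~\cite{ambAgig}, Chapter 11). First, $P_t$ obeys a continuity equation with a
velocity $J$ such that $d{\cal F}/dt=-\langle\|J\|^2\rangle$. Second, for any law
$\nu$, the quadratic Wasserstein distance ${\cal W}={\cal W}(P_t,\nu)$ obeys
$\frac12\,d{\cal W}^2/dt\le\frac\lambda2{\cal W}^2+{\cal F}(\nu)-{\cal F}(P_t)$.

Since $d\langle\Phi\rangle/dt=\langle(\Phi',J)\rangle$, the first property gives a
speed limit of the kind used in stochastic thermodynamics~\cite{decAsas}:
\begin{equation}
 \bigl|\langle\Phi\rangle_{t_2}-\langle\Phi\rangle_{t_1}\bigr|^2\le
 \bigl[{\cal F}(P_{t_1})-{\cal F}(P_{t_2})\bigr]
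 \int_{t_1}^{t_2}\langle\|\Phi'\|^2\rangle\,dt .
\label{speed}
\end{equation}
Since ${\cal F}$ decreases, the second integrates to
\begin{equation}
 {\cal F}(P_{t+1})\le{\cal F}(\nu)+K{\cal W}(P_t,\nu)^2 .
\label{evi}
\end{equation}

We now show that the disorder controls the free energy from both sides. With
$\Theta(t)=\delta(2,t)+F+\Lambda^{-2}$,
\begin{equation}
 \frac{{\cal F}(P_{t+1})}{\Lambda^2}\le e_*+K\Theta(t),\qquad
 \frac{{\cal F}(P_t)}{\Lambda^2}\ge e_*-K\Theta(t).
\label{free}
\end{equation}
Let $M_\tau$ be a maximal $\sqrt\tau$-separated subset of $M$ in $L^2(D_R)$, and let
$M_0=M$. Label each node by an element of $M_\tau$ that best fits $u(t)$ on the disc
of radius $R$ about it. By the triangle inequality, the resulting patchwork satisfies
\begin{equation}
 \Bigl\langle\|u-v\|^2+\sum_S\mu_S^2\Bigr\rangle\le K\Lambda^2\Theta(t).
\label{fit}
\end{equation}

For the upper bound, let $\nu$ be the law of $v+Z$, where $Z$ is independent with law
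$\pi_0$. Convexity of the relative entropy gives
$\tau{\cal H}(\nu|\pi_0)\le\frac12\langle(v,{\cal L}v)\rangle$. As $v$ is bounded and
$Z({\bf x})$ is centered with variance at most $K\tau$, we have
$\langle W(v+Z)\rangle\le\langle W(v)\rangle+K\tau$. Hence
\[
 {\cal F}(\nu)\le\langle E(v)\rangle+K\tau\Lambda^2,\qquad
 {\cal W}(P_t,\nu)^2\le\langle\|u-v\|^2\rangle+K\tau\Lambda^2 .
\]
Equations~(\ref{patch}), (\ref{evi}) and (\ref{fit}) give the first half of
Eqn.~(\ref{free}).

For the lower bound with $\tau>0$, we must control the entropy of the labels. Visit
the nodes along a path of nearest neighbors. The first label has at most
$K\tau^{-3/2}$ values. Each later one is within $K\mu_S$ of its predecessor, for a
square $S$ that is used at most four times. Also,
$\sum_{V\in M_\tau}\exp(-c\|V-V'\|^2/\tau)\le K$ for every $V'\in M$. Therefore
\[
 {\cal Z}\equiv\sum_{\rm labelings}\exp\Bigl(-\frac1\tau\sum_S\mu_S^2\Bigr)
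 \le K\tau^{-3/2}e^{K\Lambda^2},\qquad
 \tau\log{\cal Z}\le K(\tau\Lambda^2+1).
\]
Let $\Psi(u)$ be the maximum over all labelings of
$(u,{\cal L}v)-\frac12(v,{\cal L}v)-\sum_S\mu_S^2$. Bounding the maximum by the sum and
performing the Gaussian integrals gives $\int e^{\Psi/\tau}d\pi_0\le{\cal Z}$. By the
variational formula for the relative entropy,
$\tau{\cal H}(P_t|\pi_0)\ge\langle\Psi\rangle-\tau\log{\cal Z}$. Bound $\Psi$ from
below by inserting the labeling fitted to $u$, and use
$W(u)\ge W(v)+W'(v)(u-v)-K(u-v)^2$. The result is
\[
 {\cal F}(P_t)\ge\Bigl\langle E(v)+\bigl(E'(v),u-v\bigr)-K\|u-v\|^2
 -\sum_S\mu_S^2\Bigr\rangle-K(\tau\Lambda^2+1).
\]
For $\tau=0$ this inequality follows directly from the lower bound on the Hessian of
$E$. Equations~(\ref{patch}) and (\ref{fit}) now give the second half of
Eqn.~(\ref{free}).

{\it The bound on the relaxation.} Fix $t_0\ge4$. Let $I_j=[2^jt_0,2^{j+1}t_0]$, and
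let $\Theta_j$ be the mean of $\Theta$ on $I_j$. Average the upper bound in
Eqn.~(\ref{free}) over the first half of $I_{j-1}$, and the lower bound over
$I_{j+1}$. Since ${\cal F}$ decreases, its drop during $I_j$ is at most
$K\Lambda^2(\Theta_{j-1}+\Theta_{j+1})$ for $j\ge0$. By Eqns.~(\ref{orient}) and
(\ref{speed}), any two values of $C(r,t)$ with $t\in I_j$ differ by at most
\[
 K\bigl[\,|I_j|\,\Theta_j(\Theta_{j-1}+\Theta_{j+1})\bigr]^{1/2}
 \le K|I_j|^{1/2}(\Theta_{j-1}+\Theta_j+\Theta_{j+1}).
\]
Summing over $j$ we obtain, for all $r\ge1$ and $t_1\ge t_0$,
\begin{equation}
 |C(r,t_1)-C(r,t_0)|\le K\int_{t_0/2}^{4t_1}\Theta(t)\,\frac{dt}{\sqrt t}.
\label{drift}
\end{equation}
We can now let $k_{\max}\to\infty$. The projected solutions converge to $u$ in mean
square in $L^2$, uniformly on bounded time intervals. (Once the solution of the linear
stochastic equation is subtracted, this is the usual convergence of Galerkin
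approximations for a nonlinearity obeying Eqn.~(\ref{mono}).) Both $Q$ and $w$ are
Lipschitz functions of $u$, so Eqn.~(\ref{drift}) holds for Eqn.~(\ref{she}) itself.

Let $T\ge3$ and ${\cal I}=\int_T^{T^4}\Theta(t)\,t^{-1/2}dt$. Take $t_0=2T$ and
$r=2K_1t_0+4$, so that $C(r,t_0)\le1/4$ by Eqn.~(\ref{far}). There is a time $t_1$ in
$[T^4/8,T^4/4]$ at which $\Theta(t_1)\le K{\cal I}/T^2$. Since $r\le KT$,
Eqn.~(\ref{orient}) gives $C(r,t_1)\ge1-K{\cal I}$. On the other hand,
Eqn.~(\ref{drift}) gives $C(r,t_1)\le1/4+K{\cal I}$. Hence ${\cal I}\ge c$. The term
$\Lambda^{-2}$ contributes at most $2T^2/\Lambda^2$ to ${\cal I}$, which is less than
$c/2$ when $\Lambda\ge KT$. By Eqn.~(\ref{moments}), the rest of $\Theta$ is at most
$K\delta(\beta,t)$. This proves Eqn.~(\ref{main}).

{\it A pointwise field for stripes.} Suppose that $U$ has one non-degenerate maximum
and one non-degenerate minimum per period and is even about each, as is the case near
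onset. Then $U'^2=P(U)$ for a smooth function $P$, which we extend to be negative
outside the range of $U$. Put $g=-P'/2$ and
\begin{equation}
 w_H=|\triangle u+g(u)|+\bigl||\nabla u|^2-P(u)\bigr| .
\label{helm}
\end{equation}
For a sinusoidal profile, the first term is the Helmholtz field of
Ref.~\cite{gunAhof}. The second is then the deviation of the amplitude, which is used
to locate defects in Refs.~\cite{houAsas,boyAvin}. We show that for $F=0$,
Eqn.~(\ref{main}) also holds with $\langle w_H^\beta\rangle$ in place of
$\delta(\beta,t)$.

When $F=0$, Eqn.~(\ref{size}) and parabolic regularity bound $u$ in $C^3$, uniformly
for $t\ge3$. We claim that for each $\vartheta>0$ there is a constant $K_\vartheta$
such that all fields with this bound obey
\begin{equation}
 w_R\le K_\vartheta\|w_H\|_{L^2(D_{2R})}+\vartheta\,w_{2R}.
\label{rigid}
\end{equation}
If not, let $u_n$ violate it with $K_\vartheta=n$. A subsequence converges in
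$C^2(D_{2R})$ to a field with $w_H=0$. This field is not constant, since $P$ and $g$
have no common zero. Near a point where its gradient is non-zero it equals
$U(\theta)$, with $|\nabla\theta|=1$ and $\triangle\theta=0$, so $\theta$ is affine.
By unique continuation for $\triangle u+g(u)=0$, the limit is a perfect stripe on the
whole disc, say $U(x_1)$. In particular $w_{2R}\to0$.

Let $V_n$ be the best fit on $D_{2R}$ and $\psi_n=(u_n-V_n)/w_{2R}$. Since
$\|w_H\|\le w_{2R}/n$, interior elliptic estimates give a subsequence of $\psi_n$ that
converges locally in $H^1$. The limit satisfies $\triangle\psi+g'(U)\psi=0$ and
$U'\partial_1\psi=U''\psi$. Where $U'\ne0$, the second equation gives $\psi=U'f(x_2)$
locally, and the first gives $f''=0$. By unique continuation $\psi$ is a translation
plus a rotation of the stripe on the whole disc. Moving $V_n$ along $M$ in this
direction yields $w_R=o(w_{2R})$, a contradiction.

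Now square and average Eqn.~(\ref{rigid}), and absorb the last term by
Eqn.~(\ref{radius}) with $\vartheta$ small. Since $w_H$ is bounded,
$\delta(2,t)\le K\langle w_H^2\rangle\le K\langle w_H^\beta\rangle$ for $\beta\le2$,
and the assertion follows.

\section{Discussion and Conclusions}

We asked which growth indices are possible in the late stages of pattern relaxation.
For variational Swift-Hohenberg dynamics they are restricted by
Eqn.~(\ref{indices}). The restriction is the same for stripes, squares and hexagons,
for every value of the control parameters at which the planform exists, and for all
$0\le F\le1$.

This has three consequences for the stages described by Hu et al.~\cite{huAgol}.
First, a lasting stage with a single index has $\sigma\le1/4$, half the index of
stage I. Their values near $0.12$, obtained from the Helmholtz field, lie in this
range. Second, if any moment has a lasting index above $1/4$, the indices must depend
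on $\beta$. Boyer and Vi\~nals~\cite{boyAvin} found a common index near $0.32$ for
moments of the stripe curvature after masking out defects. Such a common value cannot
persist for the full disorder field. Third, although noise is observed to accelerate
relaxation~\cite{houAsas,huAgol}, it cannot lift the ceiling, and it eventually stops
the decay. By Eqn.~(\ref{floor}), a law $\delta'(\beta,t)\le a\,t^{-\sigma(\beta)}$
ends no later than a time of order $F^{-1/(2\sigma(\beta))}$. The moments that decay
fastest meet this limit first, and they meet it sooner for stronger noise. This is
consistent with the earlier end of stage II at larger $F$ reported in
Ref.~\cite{huAgol}. It also shows that, at fixed $F>0$, a stage with a positive index
cannot be the final one.

The result has limits. It is one-sided and averaged in time, so it does not restrict
slopes fitted over short intervals, and we have not evaluated the constants. It does
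not prove that noise makes the indices coincide. Nor have we proved that the bound is
attained. Heuristically, domains that grow as $t^{1/2}$ and are separated by walls of
fixed width would give $\delta(\beta,t)\sim t^{-1/2}$ and saturate
Eqn.~(\ref{indices}) for all $\beta\le2$. A stronger bound would thus have to exclude
ordinary curvature-driven growth. Finally, the proof needs a free energy. Whether a
similar ceiling holds for non-variational systems, such as vibrated granular layers,
is open.

\begin{thebibliography}{99}
\bibitem{footnote0} If a steady state of Eqn.~(\ref{she}) had $(\triangle+k^2)U=0$, it
would satisfy the cubic equation $(1-k^2)^2U+G'(U)=0$ at every point, and so be constant.
\end{thebibliography}

\end{document}
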